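\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\title{A short proof of non-escape of mass for $SL_2(\mathbb Z)\backslash\mathbb H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A basic question in arithmetic quantum chaos is where the mass of a high-energy
eigenfunction on the modular surface $X=SL_2(\mathbb Z)\backslash\mathbb H$ can lie.
To a Hecke--Maass cusp form $\phi$ with Laplace eigenvalue $\lambda$ and Petersson
norm $1$, attach the probability measure $\mu_\phi=|\phi(z)|^2\,\frac{dx\,dy}{y^2}$.
The quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{RuS} predicts
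that $\mu_\phi$ becomes uniformly distributed as $\lambda\to\infty$. Lindenstrauss
\cite{L2} proved this up to a possible loss of mass into the cusp, and Soundararajan
\cite{S} showed that no mass is lost. In this note we give a simpler proof of
Soundararajan's results.

These results also concern the micro-local lift $\tilde\mu_\phi$ of $\mu_\phi$ to
$Y=SL_2(\mathbb Z)\backslash SL_2(\mathbb R)$. It goes back to Zelditch \cite{Zel},
and may be taken to be a probability measure (see \cite{L1}). Like \cite{S}, we
quote two facts about it.
\begin{enumerate}
\item[(a)] For each $w\in C_c^\infty(X)$, regarded also as a function on $Y$, one has
$\int_Y w\,d\tilde\mu_\phi=\int_X w\,d\mu_\phi+o(1)$ as $\lambda\to\infty$.
\item[(b)] (Lindenstrauss \cite[Theorem 1.4]{L2}.) Every weak-$*$ limit of the
$\tilde\mu_\phi$ as $\lambda\to\infty$ equals $c\,m_Y$ for some $c\in[0,1]$, where
$m_Y$ is the Haar probability measure on $Y$.
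\end{enumerate}
Neither fact excludes even $c=0$. The main theorem of \cite{S} is that $c=1$.

\begin{theorem}\label{que}
As $\phi$ runs through the normalized Hecke--Maass cusp forms for
$SL_2(\mathbb Z)$ with $\lambda\to\infty$, the measures $\tilde\mu_\phi$ converge
weak-$*$ to $m_Y$. Consequently
\[
\mu_\phi(C)\longrightarrow\frac3\pi\int_C\frac{dx\,dy}{y^2}
\]
whenever $C$ is a compact subset of a fundamental domain with boundary of measure zero.
\end{theorem}

The condition on the boundary is the usual one for passing from weak-$*$
convergence to sets, and is left implicit in \cite{S}. Theorem \ref{que} follows from
a bound for the mass in the cusp which is uniform in the eigenvalue.

\begin{proposition}\label{cusp}
For every normalized Hecke--Maass cusp form $\phi$ and every $T\ge1$,
\[
\int_T^\infty\int_{-1/2}^{1/2}|\phi(x+iy)|^2\,\frac{dx\,dy}{y^2}
\le 10^4\,\frac{1+\log T}{\sqrt T}.
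\]
\end{proposition}

Soundararajan's method was extended to number fields by Zaman \cite{Za}, and to a
hyperbolic $4$-manifold by de Faveri and Shem-Tov \cite{FS}. Cohen, Li and Tao
\cite{CLT} have studied escape of mass on general finite-area hyperbolic surfaces by
semiclassical methods. Very recently Huang \cite{H}, Thorner (see \cite[\S1]{H}) and
Zenz \cite{Zen} independently obtained a logarithmic rate for the equidistribution
of $\mu_\phi$. The arguments in \cite{H} and \cite{Zen} go through weak subconvexity
for $L$-functions, and that of \cite{H} uses Soundararajan's cusp bound as an input.

Behind Proposition \ref{cusp} is a purely arithmetic inequality. Following \cite{S},
call $f:\mathbb N\to\mathbb C$ \emph{Hecke-multiplicative} if $f(1)=1$ and
\begin{equation}\label{hecke}
f(m)f(n)=\sum_{a\mid(m,n)}f(mn/a^2)\qquad\text{for all } m,n\ge1.
\end{equation}
No growth condition is imposed. Throughout we write $S(t)=\sum_{n\le t}|f(n)|^2$.

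\begin{theorem}\label{main}
If $f$ is Hecke-multiplicative and $1\le y\le x$, then
\[
S(x/y)\le 10^4\,\frac{1+\log y}{\sqrt y}\,S(x).
\]
\end{theorem}

This is \cite[Theorem 3]{S}, with $10^4$ in place of $10^8$. The proof there first
bounds $|f(p)|$ in terms of $\F(y)=S(x/y)/S(x)$, sorts the primes $p\asymp\sqrt y$
by the dyadic size of $|f(p)|$, and distinguishes two cases according to which class
is large. In each case the integers $n\le x/y$ are split according to whether more
than $K$ primes of that class (or their squares) divide $n$. The threshold $K$ is
tuned to $\F(y)$, and a union bound is taken over sets of $K+1$ primes. The same
splitting underlies \cite{FS}.

We replace all of this by one second moment computation, which gives for large $y$
\begin{equation}\label{idea}
\F(y)^2\ll\frac{\log y}{\sqrt y}\,\F(y)+\F(y^2/4).
\end{equation}
The left side is quadratic in $\F$ and the right side is linear. Hence, for given
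$f$ and $x$, the best constant $M$ in Theorem \ref{main} satisfies $M^2\ll M$, and so
is bounded. To prove \eqref{idea} we truncate $f$ at $x/y$ and apply Hecke operators
$T_d$ with pairwise coprime $d\asymp y$. Each resulting sequence correlates with $f$,
while the inner product of any two of them is controlled by the much shorter sum
$S(4x/y^2)$.

Several ingredients are borrowed. Applying Hecke operators to a piece of an
eigenfunction and estimating the overlaps is the amplification scheme behind the
entropy bounds of Bourgain and Lindenstrauss \cite{BoL}, Silberman and Venkatesh
\cite{SV}, and Brooks and Lindenstrauss \cite{BrL}. The use of $f(p)^2-f(p^2)=1$ in
an amplifier is familiar from Iwaniec and Sarnak \cite{IS}. From \cite{S} we take the
deductions in \S2, the multipliers $p^2$ and $pq$ with $p,q\asymp\sqrt y$, and the
idea of comparing an extremal $y$ with larger ones. Our estimate \eqref{multiples}
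is a variant of \cite[Proposition 3.2]{S}. What appears to be new is the inequality
\eqref{idea}, together with the pairing of primes in Lemma \ref{pairs}, which treats
all sizes of $f(p)$ at once. The only result quoted in the proof of Theorem
\ref{main} is a Chebyshev-type lower bound for the number of primes in $(t,2t]$.

\section{From Theorem \ref{main} to Proposition \ref{cusp} and Theorem \ref{que}}

\begin{proof}[Proof of Proposition \ref{cusp}]
Write $\lambda=\frac14+r^2$, and let $f(n)$ be the $n$-th Hecke eigenvalue of $\phi$.
Then $f$ is Hecke-multiplicative, and (see \cite{I})
\[
\phi(x+iy)=\sqrt y\sum_{n\ge1}f(n)K_{ir}(2\pi ny)
\big(\rho_+e^{2\pi inx}+\rho_-e^{-2\pi inx}\big)
\]
for some constants $\rho_\pm$. Put $\rho=|\rho_+|^2+|\rho_-|^2$, and let $I(T)$ be the
integral to be estimated. Parseval's identity and the substitution $t=ny$ give
\[
I(T)=\rho\sum_{n\ge1}|f(n)|^2\int_{nT}^\infty|K_{ir}(2\pi t)|^2\,\frac{dt}t
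=\rho\int_T^\infty S(t/T)\,|K_{ir}(2\pi t)|^2\,\frac{dt}t.
\]
By Theorem \ref{main}, therefore, $I(T)\le10^4(1+\log T)T^{-1/2}I(1)$. Finally
$I(1)\le1$, because $I(1)$ is the $\mu_\phi$-measure of part of the standard
fundamental domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{que}]
Any sequence of forms with $\lambda\to\infty$ has a subsequence along which
$\tilde\mu_\phi$ converges weak-$*$, and by (b) the limit is $c\,m_Y$ with $0\le c\le1$.
Given $T\ge1$, choose $w\in C_c^\infty(X)$ with $0\le w\le1$ and with $w=1$ on the part
$y\le T$ of the standard fundamental domain. Along the subsequence, (a) and
Proposition \ref{cusp} give
\[
c\ge c\int_Yw\,dm_Y=\lim\int_Xw\,d\mu_\phi\ge1-10^4\,\frac{1+\log T}{\sqrt T}.
\]
Letting $T\to\infty$ shows that $c=1$, and so $\tilde\mu_\phi\to m_Y$. By (a) again,
$\mu_\phi$ converges weak-$*$ to $\frac3\pi\frac{dx\,dy}{y^2}$. The assertion about $C$
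follows on approximating its indicator function from above and below by continuous
functions.
\end{proof}

\section{Two lemmas for the proof of Theorem \ref{main}}

Fix a Hecke-multiplicative function $f$. For sequences $g,h:\mathbb N\to\mathbb C$
with $g$ finitely supported, write $\langle g,h\rangle=\sum_ng(n)\overline{h(n)}$ and
$\|g\|^2=\langle g,g\rangle$. The Hecke operators act on arbitrary sequences by
\[
(T_kh)(n)=\sum_{a\mid(k,n)}h(kn/a^2),
\]
and \eqref{hecke} says that $T_kf=f(k)f$. Directly from the definition,
$T_kT_{k'}=T_{kk'}$ when $(k,k')=1$. Since $kn/a^2\ge n/k$, the operator $T_k$ takes
sequences supported in $[1,z]$ to sequences supported in $[1,kz]$. Writing $k=ab$ and
$n=a\ell$, we find that
\begin{equation}\label{adjoint}
\langle T_kg,h\rangle=\sum_{ab=k}\sum_{\ell\ge1}g(b\ell)\overline{h(a\ell)}
=\langle g,T_kh\rangle.
\end{equation}
Taking $h=T_kg$ and applying Cauchy's inequality to the sum over $\ell$ gives
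$\|T_kg\|\le\tau(k)\|g\|$, where $\tau$ is the divisor function.

Let $B$ be the completely multiplicative function with $B(p)=1+|f(p)|$.

\begin{lemma}\label{overlap}
Let $g(n)=f(n)$ for $n\le z$, and $g(n)=0$ for $n>z$. Then for every $k\ge1$,
\[
|\langle T_kg,g\rangle|\le\tau(k)B(k)\,S(z/\sqrt k).
\]
\end{lemma}

\begin{proof}
Put $t=z/\sqrt k$ and $A(a)=\big(\sum_{\ell\le t}|f(a\ell)|^2\big)^{1/2}$. We first
show by induction that
\begin{equation}\label{multiples}
A(a)\le B(a)A(1),
\end{equation}
the case $a=1$ being trivial. For a prime $p$, the relation \eqref{hecke} gives
\[
f(pa\ell)=f(p)f(a\ell)-f(a\ell/p),
\]
where the last term is absent unless $p\mid a\ell$. As a function of $\ell\le t$, that
term has norm $A(a/p)$ if $p\mid a$, and norm at most $A(a)$ if $p\nmid a$. By the
induction hypothesis its norm is at most $B(a)A(1)$ in either case. The triangle
inequality now gives $A(pa)\le(|f(p)|+1)B(a)A(1)=B(pa)A(1)$, which proves
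\eqref{multiples}.

Now take $h=g$ in \eqref{adjoint}. Only terms with $\ell\le z/\max(a,b)\le t$
contribute, so by Cauchy's inequality and \eqref{multiples},
\[
|\langle T_kg,g\rangle|\le\sum_{ab=k}A(a)A(b)\le\tau(k)B(k)A(1)^2=\tau(k)B(k)S(t).
\qedhere
\]
\end{proof}

\begin{lemma}\label{pairs}
For $y\ge10^8$ there is a set $\D$ of at least $\sqrt y/(4\log y)$ pairwise coprime
integers in $[y/4,y]$ such that $\tau(d)B(d)\le36|f(d)|$ for all $d\in\D$.
\end{lemma}

\begin{proof}
Rosser and Schoenfeld \cite[Corollary 3]{RoS} show that $\pi(2t)-\pi(t)>3t/(5\log t)$
for $t\ge20.5$. Thus $(\sqrt y/2,\sqrt y]$ contains more than $3\sqrt y/(5\log y)$
primes. As $\sqrt y/\log y\ge10$, we may form from them at least $\sqrt y/(4\log y)$
disjoint pairs $\{p,q\}$. Each pair contributes one element $d$ to $\D$.

If $|f(p)|$ and $|f(q)|$ both exceed $\frac12$, take $d=pq$; then
$B(d)\le3|f(p)|\cdot3|f(q)|=9|f(d)|$. Otherwise $|f(p)|\le\frac12$, say, and we take
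$d=p^2$; then $|f(d)|=|f(p)^2-1|\ge\frac34$, and so $B(d)\le\frac94\le3|f(d)|$. In both
cases $\tau(d)\le4$. Different pairs give coprime values of $d$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $x\ge1$, and put $\F(y)=S(x/y)/S(x)$ for all $y\ge1$. Thus $0\le\F(y)\le1$, and
$\F(y)=0$ for $y>x$.

Let $y\ge10^8$. Take $\D$ from Lemma \ref{pairs}, put $N=|\D|$, and let $g$ be the
truncation of $f$ to $n\le x/y$. For $d\in\D$ we have $f(d)\ne0$, and we set
\[
u_d=T_dg\big/\,\overline{f(d)}.
\]
This sequence is supported in $[1,x]$. By \eqref{adjoint} and $T_df=f(d)f$,
\[
\langle u_d,f\rangle=\langle g,f\rangle=S(x/y).
\]
Since $\|T_dg\|\le\tau(d)\|g\|$ and $\tau(d)\le36|f(d)|$, we have
$\|u_d\|^2\le36^2S(x/y)$. Distinct $d,d'\in\D$ are coprime and satisfy
$\sqrt{dd'}\ge y/4$, so Lemmas \ref{overlap} and \ref{pairs} give
\[
|\langle u_d,u_{d'}\rangle|=\frac{|\langle T_{dd'}g,g\rangle|}{|f(d)f(d')|}
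\le36^2\,S(4x/y^2).
\]
Cauchy's inequality on $[1,x]$ now yields
\[
N^2S(x/y)^2=\Big|\Big\langle\sum_{d\in\D}u_d,f\Big\rangle\Big|^2
\le S(x)\Big\|\sum_{d\in\D}u_d\Big\|^2
\le36^2S(x)\Big(NS(x/y)+N^2S(4x/y^2)\Big).
\]
Dividing by $N^2S(x)^2$, we obtain \eqref{idea} in the form
\begin{equation}\label{key}
\F(y)^2\le36^2\Big(\frac{4\log y}{\sqrt y}\,\F(y)+\F(y^2/4)\Big)\qquad(y\ge10^8).
\end{equation}

Put $\psi(y)=(1+\log y)/\sqrt y$ and $M=\sup_{y\ge1}\F(y)/\psi(y)$. The ratio
$\F(y)/\psi(y)$ is at most $\sqrt y$ and vanishes for $y>x$. Hence $M$ is finite, and
the ratio is at most $10^4$ when $y\le10^8$. For $y\ge10^8$ we have
\[
\psi(y^2/4)=\frac{2(1-\log4+2\log y)}{y}\le\frac{4\log y}{y}\le\psi(y)^2,
\]
and so \eqref{key} gives $\F(y)^2\le36^2(4M+M)\psi(y)^2\le10^4M\psi(y)^2$. Combining the
two ranges,
\[
M\le\max\big(10^4,\sqrt{10^4M}\,\big).
\]
Therefore $M\le10^4$, which is Theorem \ref{main}. \qed

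\end{document}
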